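\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{fact}[teo]{Fact}
\newtheorem{condition}{Condition}
\renewcommand{\thecondition}{\Alph{condition}}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\ep}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}

\title{$SU(2)$-abelian graph manifolds with any number of JSJ tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify the graph manifold rational homology spheres all of whose $SU(2)$-representations have abelian image, with no restriction on the Seifert pieces or on their number. Every number of JSJ tori occurs. If the first homology has odd order, then this number is $0$, $1$ or $3$, and the manifold is an L-space.
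\end{abstract}
\maketitle

\section{Introduction}
The goal of this paper is to determine all the graph manifold rational homology spheres that are \emph{$SU(2)$-abelian}, that is, whose fundamental group has no irreducible representation in $SU(2)$.

Sivek and Zentner \cite{SZ} solved this problem for Seifert fibred spaces. Motegi \cite{Mot} found toroidal examples by gluing two torus knot exteriors. Bascap\`e \cite{Bas} classified the examples with one JSJ torus whose two pieces fibre over a disk with two singular fibres. The $SU(2)$-abelian surgeries on iterated torus knots are listed in \cite{SZ2}, and a connected sum of two torus knots has none \cite{Bas2}. We know of no earlier classification with several JSJ tori; we have not seen the thesis announced in \cite{Bas}.

Let $Y$ be an irreducible graph manifold with finite first homology. Cut it along tori into \emph{pieces} that fibre over planar orbifolds, each with at least three cone points and boundary circles in total, so that adjacent pieces have different fibres. To do so, start from the JSJ decomposition, and split a twisted $I$-bundle over the Klein bottle off every piece with non-orientable base. The pieces form a tree. We write $\D(p_1,\dots,p_r)$ and $\A(p_1,\dots,p_r)$ for pieces over a disk and over an annulus. Thus $\A(p)$ is a \emph{cable space} of order $p$, and the twisted $I$-bundle is $\D(2,2)$.

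A \emph{branch} $B$ is a side of one of the tori. The kernel of $H_1(\partial B)\to H_1(B)$ is generated by $\ell_B=o_B\la_B$, where $\la_B$ is the rational longitude. We say that $B$ is \emph{even} or \emph{odd} if $o_B$ is. It is \emph{heavy} if $H_1(B)$ has an element of finite order greater than $2$, and \emph{light} otherwise. We write $\omega_B$ for the non-zero element of the kernel with $\Z/2$ coefficients.

Take a piece with fibre $h$, drill out its singular fibres, and choose a section with boundary curves $x_i$. Each resulting torus carries a class $ax_i+bh$ with $a\ge0$: the meridian of the singular fibre, or the class $\ell_B$ of the branch attached there. These classes are the \emph{legs} of the piece, and $a$ is the \emph{order} of the leg. A leg is \emph{zero} if $a=0$. It is \emph{trivial} if $a=1$, or if $a=2$ and $b$ is even.

Two classes on a torus are \emph{dual} if their distance $\Delta$ is $1$. A \emph{cap} is a union $\D(2,2)\cup\A(2)$ in which the fibre of $\A(2)$ is dual to both the fibre and the rational longitude of $\D(2,2)$. The \emph{fibre of the cap} is the boundary class homologous in $\A(2)$ to twice the fibre of $\D(2,2)$.

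\begin{teo}\label{main}
Let $Y$ be as above, with at least two pieces. Then $Y$ is $SU(2)$-abelian if and only if it satisfies Conditions A, B and C.
\end{teo}

\begin{condition}
$Y$ is a linear chain $M_1\cup\dots\cup M_{2k}$. Each $M_i$ is a piece, except that one end may be a cap, and at least one end is a piece with exactly two singular fibres. For every $j$, the fibres $h_{2j-1}$ and $h_{2j}$ of the \emph{partners} $M_{2j-1}$ and $M_{2j}$ are dual. Every torus $M_{2j}\cap M_{2j+1}$ is standard or exceptional, as defined below.
\end{condition}

\begin{condition}
Each piece satisfies one of the following:
\begin{enumerate}
\item[(i)] it has at most two non-trivial legs;
\item[(ii)] it has a zero leg with $b$ odd, and at most one leg of order at least $3$;
\item[(iii)] three legs have order $3$, the others have order $1$, and the sum of the $b$'s is even;
\item[(iv)] it has exactly three non-trivial legs, of orders $2,4,4$, each with $b$ odd.
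\end{enumerate}
\end{condition}

\begin{condition}
The two sides of a torus are never both heavy and never both even. If one is heavy and the other is even, then they have the same class $\omega$.
\end{condition}

For $1<i<2k$, let $p_i$ be the least common multiple of the cone orders of $M_i$. The class $p_i\cdot(\text{fibre of the partner})$ is homologous in $M_i$ to a class $m_i$ on the other boundary torus. The torus $M_{2j}\cap M_{2j+1}$ is \emph{standard} if both pieces are cable spaces, their legs towards their partners are trivial, and
\[
m_{2j}=\pm h_{2j+1},\qquad m_{2j+1}=\pm h_{2j}.
\]
It is \emph{exceptional with end $M_{2k}$} if $j=k-1$, the class $m_{2k-1}$ is parallel to $h_{2k-2}$, and the pieces are as in Table \ref{tab}. Exceptional tori with end $M_1$ are defined by reversing the chain.

\begin{table}[ht]
\begin{tabular}{cllll}
\# & $M_{2k-2}$ & $M_{2k-1}$ & $M_{2k}$ & $\Delta(m_{2k-2},h_{2k-1})$\\ \hline
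1)&$\A(3)$&$\A(5)$&$\D(3,3)$&$1$\\
2)&$\A(4)$&$\A(3)$&$\D(2,4)$&$1$\\
3)&$\A(12)$&$\A(3)$&$\D(2,4)$&$3$\\
4)&$\A(2,\dots,2)^*$&$\A(3)$ or $\A(5)$&$\D(2,\dots,2)$&$1$\\
5)&$\A(3)$&$\A(2,\dots,2)^*$&$\D(3,3)$&$1$ or $4$\\
6)&$\A(6)$&$\A(2,\dots,2)^*$&$\D(3,3)$&$4$\\ \hline
\end{tabular}
\caption{The exceptional tori. The legs of $M_{2k-2}$ and $M_{2k-1}$ towards their partners are zero for starred pieces and trivial otherwise. In row 4 we also require $k=2$ and $M_1=\D(t,t)$ with $t$ odd.}\label{tab}
\end{table}

For two pieces the proof does not use that $H_1(Y)$ is finite. So it covers the whole family of \cite[Theorem 1.1]{Bas}, and it avoids the computer search used there.

\begin{cor}\label{many}
For every $n\ge1$ there is an $SU(2)$-abelian graph manifold rational homology sphere with exactly $n$ JSJ tori. The Heegaard genus of these manifolds is unbounded.
\end{cor}

Zhang \cite{Zha} conjectured that $SU(2)$-abelian rational homology spheres are Heegaard Floer L-spaces. We confirm this for graph manifolds whose homology has odd order. We do not address the conjecture in even order.

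\begin{teo}\label{odd}
An $SU(2)$-abelian graph manifold whose first homology has odd order has $0$, $1$ or $3$ JSJ tori, and it is an L-space.
\end{teo}

We follow the strategy of \cite{Bas}, which is to compare the representations of the two sides of a torus. The new tool is Proposition \ref{pair}. It applies to two pieces at any distance, and turns the absence of irreducible representations into the existence of a short vector in a lattice.

\subsection*{Organization}
Sections 2--4 set up the notation and study one piece at a time. Section 5 proves Proposition \ref{pair}. Sections 6--9 derive Condition A when the tree is a path. Section 10 excludes other trees and proves Theorem \ref{main}. Sections 11 and 12 prove Corollary \ref{many} and Theorem \ref{odd}.

\section{Notation}
A \emph{character} is a homomorphism $H_1\to\mathbb R/\Z$. We view it as a diagonal representation through $t\mapsto\operatorname{diag}(e^{2\pi it},e^{-2\pi it})$. It is \emph{central} if its values lie in $\{0,\frac12\}$. We write $\|t\|$ for the distance from $t$ to $0$, and call it the \emph{angle} of any conjugate of this matrix. In a lattice $\La=H_1(T^2)$, the symbol $\equiv$ means congruence modulo $2\La$, and $\Delta(\alpha,\beta)=|\alpha\cdot\beta|$.

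\begin{fact}[{\cite[Lemma 2.4]{SZ}}]\label{tri}
The product of two matrices of angles $\theta_1,\theta_2\in(0,\frac12)$ can have exactly the angles from $|\theta_1-\theta_2|$ to $\min(\theta_1+\theta_2,1-\theta_1-\theta_2)$. The matrices commute exactly at the endpoints.
\end{fact}

This condition is symmetric in the three angles, and the interval has length $\min_i\|2\theta_i\|$.

A leg is \emph{big} if its order is at least $3$. It is \emph{short} if it is trivial or zero. A piece has at most one zero leg, as $H_1(Y)$ is finite.

The \emph{root} of a branch $B$ is the piece containing $\partial B$. Its leg on $\partial B$ is the \emph{outer} leg of $B$, and its other legs $(a_i,b_i)$ are the \emph{inner} legs. If an inner leg $bh$ is zero, then $\ell_B=\pm bh$. Otherwise
\begin{equation}\label{ell}
\pm\ell_B=Nx-\Big(\sum_iNb_i/a_i\Big)h,\qquad N=\operatorname{lcm}(a_i).
\end{equation}
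Indeed, $\sum c_i(a_ix_i+b_ih)$ is a combination of $x=-\sum x_i$ and $h$ exactly when all the $c_ia_i$ agree.

\subsection*{Paths}
If the tree is a path, we number the pieces from left to right. For an interior piece $v$, let $p_v$ be the least common multiple of its cone orders. Homology in $v$ identifies the rational homologies of its two boundary tori and preserves $\Delta$. In this way the lattices of all the tori lie in one plane.

The two lattices of $v$ share the sublattice $K_v$ of classes $\alpha$ with $p_v\mid\alpha\cdot h_v$. Characters on the two tori extend over $v$ if and only if they agree on $K_v$. Since $\mathbb R/\Z$ is divisible, characters on any two tori extend over the region between them if and only if they agree on the intersection of the $K_v$ of that region.

\section{Some general results}
We use three facts from \cite[Section 3]{Bas}.
\begin{itemize}
\item A character $\chi$ of $\partial B$ extends to a character of $B$ if and only if $\chi(\ell_B)=0$.
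\item (\emph{Bending}) If a representation of $Y$ is central on a separating torus and non-central on both sides, then $Y$ is not $SU(2)$-abelian.
\item (\emph{Pinching}) If $Y$ is $SU(2)$-abelian, it remains so when a branch $B$ is replaced by a solid torus with meridian $\la_B$.
\end{itemize}

By duality, $B$ is heavy exactly when it has a non-central character vanishing on $\partial B$. So $B$ is heavy if it contains a heavy branch, if $o_B\ge3$, or if the orders of two inner legs have a common divisor greater than $2$. In particular, Condition C forbids two disjoint heavy branches.

\begin{lemma}\label{C}
Condition C holds if and only if no character of $Y$ is central on one of the tori and non-central on both sides of it.
\end{lemma}
\begin{proof}
A central character $\chi$ of $\partial B$ extends centrally if and only if $\chi(\omega_B)=0$. In that case it also extends to a non-central character if and only if $B$ is heavy. If $\chi(\omega_B)=\frac12$, it extends if and only if $B$ is even. Now compare the two sides.
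\end{proof}

The next proof adapts \cite[Section 2]{SZ} to legs that need not be primitive.

\begin{prop}\label{B}
Condition B holds at a piece if and only if no representation of $Y$ is irreducible on that piece and abelian on each branch attached to it.
\end{prop}
\begin{proof}
Such a representation sends $h$ to some $\ep\in\{0,\frac12\}$. It amounts to non-commuting matrices $x_i$ with product $1$, whose parameters satisfy $a_it_i+b_i\ep=0$. Trivial legs give central matrices, so we may assume that there are at least three non-trivial legs.

Suppose that at least three legs are big or zero, and take $\ep=0$. Each of them has an angle in $[\frac16,\frac13]$, in the interior unless its order is $3$ or $6$. By Fact \ref{tri} there is a solution if there are four such legs, or if one angle is interior. If not, the solution $(\frac13,\frac13,\frac16)$ is available, up to a central sign, as soon as some leg has even order. What remains is the list of orders $3,3,3,1,\dots,1$, for which $\ep=0$ gives no solution. For $\ep=\frac12$, multiply each $x_i$ by $(-1)^{b_i}$ to see that there is a solution exactly when $\sum b_i$ is odd.

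Suppose that at most two legs are big or zero. Then $\ep=0$ gives nothing, and a zero leg with $b$ odd rules out $\ep=\frac12$. Assume there is no such leg and take $\ep=\frac12$. Some non-trivial leg has order $2$, and it has angle $\frac14$. If there are four or more non-trivial legs, two of them have order $2$ and their product is arbitrary, so there is a solution. A leg $(4,\text{odd})$ has angles $\frac18$ and $\frac38$, and every other non-trivial leg has an angle in $[\frac16,\frac13]$. Hence three non-trivial legs give a solution except in case (iv).
\end{proof}

\emph{From here to Proposition \ref{path}, $Y$ is $SU(2)$-abelian.} Thus Conditions B and C hold.

\section{The irreducible representations of a branch}
A branch is \emph{active} if none of its inner legs is zero and at least two are non-trivial. Let $B$ be active, with root fibre $h$. Put
\[
N=\Delta(\ell_B,h)\ge2,\qquad e=\gcd(2,o_B),\qquad D=N/e .
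\]
It has \emph{kind I} if at most one inner leg is big. In that case $N$ is even and $\omega_B\equiv h$. It has \emph{kind $(3,3)$} if two inner legs have order $3$ and the others have order $1$. Otherwise it has \emph{kind II}. A branch of kind I is \emph{$(2,4)$} if its non-trivial inner legs are $(2,\text{odd})$ and $(4,\text{odd})$. It is \emph{Klein} if $D=1$.

By Condition B, the outer leg $L$ is trivial or of one of the following types:
\begin{itemize}
\item[(Z)] $L$ is an odd multiple of $h$, and $B$ has kind I;
\item[(E2)] $L$ has order $2$, and there are two inner legs $(4,\text{odd})$;
\item[(E3)] $L$ has order $3$, $L\equiv\ell_B$, and $B$ has kind $(3,3)$;
\item[(E4)] $L$ has order $4$, and $B$ is $(2,4)$.
\end{itemize}
In these four cases $L\not\equiv0$. If $L$ is trivial of order $2$, then $B$ is odd by Condition C. So the order $a$ of $L$ always satisfies
\begin{equation}\label{aD}
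a\le\min(4,D).
\end{equation}

Let $\mu$ be dual to $h$. For kind $(3,3)$, choose $\mu\equiv\ell_B+h$ and put $\nu=1$. For the other kinds put $\nu=2$. Put $\ep=0$ for kind II and $\ep=\frac12$ otherwise. For a character $\chi$ of $\partial B$ with $\chi(h)=\ep$, write $s=\chi(\nu\mu)$. We call $B$ \emph{full} if every such $\chi$ extends to a non-central representation of $B$, which can be taken irreducible when $\chi$ is not central.

\begin{lemma}\label{arc}
Let $B$ be active and $\chi(h)=\ep$.
\begin{enumerate}
\item If $\|s\|\ge\frac14$, then $\chi$ has a non-central extension. It has an irreducible one unless $\chi$ is central, or $B$ is $(2,4)$ and $\|s\|=\frac14$.
\item If $B$ is not $(2,4)$, a non-central extension exists for $\|s\|\ge\frac15$. For kind $(3,3)$ it exists for $\|s\|\ge\frac16$, and all of this also holds when $\chi(h)=0$, with $s=\chi(\mu)+\frac12$.
\item $B$ is full if it has at least three non-trivial inner legs, or is even of kind I, or has kind II and $D\le4$.
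\end{enumerate}
\end{lemma}
\begin{proof}
We use Fact \ref{tri} at the root and characters on the rest of $B$. Two legs of angle $\frac14$ make $B$ full. So does an angle $\frac13$ combined with a choice between $\frac13$ and $\frac16$.

Three non-trivial inner legs include two of order $2$, or have orders $2,4,4$ or $3,3,3$. In the last case two of them have products of angles $\frac13$ and $\frac16$. For non-trivial inner legs $(2,\text{odd})$ and $(a',b')$, formula \eqref{ell} shows that $B$ is even exactly when the second admits the angle $\frac14$. For kind II with $N\in\{4,8\}$ we have two angles $\frac14$. For $N=6$, a leg of even order gives the choice above. This proves (3).

Now let there be two non-trivial inner legs. For kind I, and for orders $3,4$, one angle is $\frac14$ and the other lies in $[\frac16,\frac13]$, unless $B$ is $(2,4)$. This gives irreducible extensions for $\|s\|>\frac16$. For $(2,4)$ we get them for $\|s\|>\frac14$.

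For kind II with a leg of order at least $5$, fix an angle in $[\frac16,\frac13]$ for the other leg. If $\|s\|\ge\frac15$, the admissible angles for the first leg fill an interval of length at least $\frac15$, and more if $\|s\|>\frac15$. So a suitable angle exists.

For kind $(3,3)$ and $\chi(h)=0$, the angles of $\mu$ fill $[0,\frac13]$. Twisting by the central character with $h\mapsto\frac12$ and $\mu\mapsto\frac12$ gives the other line.
\end{proof}

We will use the following consequences without comment.
\begin{itemize}
\item If $B$ is not full, then $D\ge3$. Here $D=3$ only for kind $(3,3)$, and $D=4$ only for $(2,4)$. If moreover $B$ has kind I, then $\ell_B\equiv h$.
\item If $B$ is light, then it has kind I or $N\ge12$. If moreover $N$ is odd, then $N\ge15$.
\item If $B$ is light and $D=2$, then its outer leg is zero. Indeed, inner legs $(2,\text{odd})$ and $(4,\text{even})$ alone force $o=4$ for $B$ or for a sub-branch.
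\end{itemize}

\section{Representations that are irreducible on two pieces}
\emph{In Sections 5--9 the tree is a path.} A piece $u$ is \emph{right-active} if the branch formed by the pieces $\le u$ is active. We then attach the data of this branch to $u$. \emph{Left-active} is defined symmetrically.

An interior piece that is not right-active has a zero left leg, or is a cable space with trivial left leg. Across it, the rational longitude of the left branch is respectively unchanged or multiplied by the order of the cable space.

Let $u<w$, with $u$ right-active and $w$ left-active. Let $\La_u$ and $\La_w$ be the boundary lattices of their branches, and let $K$ be the intersection of the $K_v$ with $u<v<w$. For adjacent pieces $K=\La_u=\La_w$. Put $U(\alpha)=h_u\cdot\alpha$ and $W(\alpha)=h_w\cdot\alpha$. The outer leg at $w$ is the generator $L_u=k_u\ell_u$ of $K\cap\Z\ell_u$, and its order is $a_w=|W(L_u)|$. Symmetrically, $a_u=|U(L_w)|$.

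\begin{lemma}\label{par}
If $h_u$ and $h_w$ are parallel, then $\ell_u,\ell_w\in K$ and both outer legs have type E3 or E4. In particular, both branches are odd and neither is full.
\end{lemma}
\begin{proof}
Since $U$ and $W$ are proportional, $a_ua_w=k_uk_wN_uN_w$. By \eqref{aD}, $k=e=1$ and $a=N$ on both sides. An odd branch with $N=2$ has a zero outer leg, so $a\ge3$.
\end{proof}

\begin{lemma}\label{coset}
Let $C=-C$ be a finite coset in $(\mathbb R/\Z)^2$. Suppose that no point of $C$ has $\|s_1\|,\|s_2\|\ge\frac14$ with one inequality strict. Then $C$ satisfies identically one of the equations $s_1=0$, $s_2=0$, $s_2=\pm s_1+\frac12$, or else $C=\langle(\frac15,\pm\frac25)\rangle$ or $C=\{\pm\frac14\}^2$.
\end{lemma}
\begin{proof}
A symmetric finite coset in $\mathbb R/\Z$ other than $\{0\}$ meets $[\frac14,\frac34]$, and so does any coset with at least two elements. They meet the interior unless they equal $\{\pm\frac14\}$. Assume that neither coordinate vanishes identically. If a projection is not injective, this remark applied to its image and its fibres gives $C=\{\pm\frac14\}^2$.

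Otherwise $C$ is a coset of $\langle(1/r,\alpha/r)\rangle$, with $\alpha$ prime to $r$. If $\alpha=\pm1$, then $s_2\mp s_1$ is constantly $0$ or $\frac12$. The value $0$ forces $s_1=\pm\frac14$, and then the equation with $\frac12$ holds for the other sign.

Now let $2\le|\alpha|\le r/2$. At least $q=\lfloor(r-1)/2\rfloor$ consecutive points have $\|s_1\|>\frac14$. Their second coordinates form an arithmetic progression in $(-\frac14,\frac14)$. So $(q-1)|\alpha|<r/2$, which forces $r=5$. Then $C$ is the translate of $\langle(\frac15,\pm\frac25)\rangle$ by a $2$-torsion point. The three non-zero translates contain a point with both norms at least $\frac3{10}$.
\end{proof}

\begin{prop}\label{pair}
Suppose that $h_u$ and $h_w$ are not parallel. Then one of the following holds.
\begin{itemize}
\item[(P1$_u$)] $u$ is not full, and $K$ contains $\ka=\nu_u\mu_u+ih_u=i'h_w$ with $i\ep_u=i'\ep_w$ in $\mathbb R/\Z$.
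\item[(P1$_w$)] The same holds with $u$ and $w$ exchanged.
\item[(P2)] Neither is full, and some $\ka\in K$ has $|U(\ka)|=\nu_u$ and $|W(\ka)|=\nu_w$. Up to exchanging $u$ and $w$, we have $\ka\equiv\ell_u\not\equiv0$ in $\La_u$ and $\nu_w=2$, and $\ka\in2\La_w$ if $w$ has kind I.
\item[(P3)] Both are $(2,4)$, and $K$ contains vectors with $(U,W)=(2,\pm4)$ and $(4,\mp2)$. Both $2\mu_u$ and $2\mu_w$ have order $5$ in the homology of the region between $u$ and $w$ modulo $h_u,h_w$.
\item[(P4)] Both are $(2,4)$, and $K$ contains vectors with $(U,W)=(4,0)$ and $(0,4)$. The classes $\mu_u,\mu_w$ generate a non-cyclic subgroup of that quotient.
\end{itemize}
If $u$ is full, then \textup{(P1$_w$)} holds.
\end{prop}
\begin{proof}
The pairs $(\chi_u,\chi_w)$ that agree on $K$ and send $h_u,h_w$ to $\ep_u,\ep_w$ form a non-empty finite symmetric coset. Let $C$ be its image under $(s_u,s_w)$. By Lemma \ref{arc}(1), and by bending when a character is central, $C$ satisfies the hypothesis of Lemma \ref{coset}. If $u$ is full, the same argument shows that $w$ is not full and that $\|s_w\|<\frac14$ on $C$. So $s_w=0$ on $C$ in that case.

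By Pontryagin duality, $js_u-j's_w$ is constant on $C$ if and only if $K$ contains a class
\[
\ka=j\nu_u\mu_u+ih_u=j'\nu_w\mu_w+i'h_w .
\]
The constant is then $i'\ep_w-i\ep_u$. This turns the conclusions of Lemma \ref{coset} into the listed cases. In the last two, Lemma \ref{arc} forces both branches to be $(2,4)$.

For $s_w=\pm s_u+\frac12$, we may assume $i\ep_u=\frac12$ and $i'\ep_w=0$. This gives the congruences in (P2). If $w$ has kind $(3,3)$, use its line $\chi(h_w)=0$ instead. The new coset satisfies $s_w=\pm s_u$, so it is $\{0\}$ by Lemma \ref{arc}. Then $C$ is a single point, and one of the cases (P1) holds.
\end{proof}

With Lemma \ref{par}, this shows that $u$ and $w$ are never both full.

\begin{lemma}\label{zero}
If $w$ is full and $a_w=0$, then $\Delta(\la_u,h_u)=1$.
\end{lemma}
\begin{proof}
Here $\ep_w=\frac12$ and (P1$_u$) holds, with $\ka=\pm j\la_u$ and $j\Delta(\la_u,h_u)=\nu_u$. The generator of $K\cap\Z h_w$ is an odd multiple of $h_w$, because $L_u$ is. If $j=2$, then $i$ and $i'$ are even. So in every case $\la_u$ is this generator, and $o_u$ is odd.

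Suppose $\Delta(\la_u,h_u)=2$. Then $j=1$ and $i'$ is odd, so $u$ has kind I and is not full. Thus $N_u=2o_u$ with $o_u\ge3$. By \eqref{ell}, the big inner leg of $u$ is a multiple of a class $\la'$ dual to $h_u$. It therefore comes from a branch, $p_u=2$, and $\la'\notin K_u$. Let $u'<u$ be the nearest right-active piece. Then $\la'$ is a multiple of $\la_{u'}$. But $\la_{u'}\in K_u$ by the first paragraph, a contradiction.
\end{proof}

\section{Two consecutive pieces}
\begin{prop}\label{two}
If $u$ is right-active and $w=u+1$ is left-active, then $\Delta(h_u,h_w)=1$.
\end{prop}
\begin{proof}
Suppose that $r=\Delta(h_u,h_w)\ge2$.

\textbf{Case i) $r$ is odd.} Cases (P1) and (P4) would give $r\mid4$. In (P2), the leg $\ell_u$ has even order and $\ell_u\not\equiv0$. So $w$ has kind I and $\ka\equiv0$, which is absurd. In (P3), $r=5$ and $W=\pm2U$ modulo $5$. Since $W(\ell_w)=\pm4$, we get $a_u=\pm2$ modulo $5$. But $\ell_w$ is primitive, so $a_u\in\{0,1,4\}$.

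\textbf{Case ii) $r$ is even.} Consider the characters with $\chi(\mu_u)=\frac14$ and $\chi(h_u)$ central. They satisfy $\chi(\mu_w)=\pm\frac14$ and $\chi(h_w)=\chi(h_u)+r/4$. If $\chi(h)=\frac12$, such a character extends over any active branch by Fact \ref{tri}, irreducibly for kind I. If $\chi(h)=0$, it extends irreducibly for the other kinds. Hence both branches have kind I and $r=2$ modulo $4$.

It follows that $a_u$ and $a_w$ are even. If $u$ were $(2,4)$, the primitive leg $\ell_u$ would have order $2$ modulo $4$, which kind I does not allow. So neither branch is $(2,4)$. As (P2) is again absurd, (P1) gives $r=2$.

The outer legs are zero or trivial of order $2$, and Condition C prevents both from being trivial. If one is trivial, the branch defining it is even, hence full, and that branch has a zero outer leg. If both are zero, a light side has $N=2$ and is full. In both cases Lemma \ref{zero} gives $r=1$.
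\end{proof}

\section{Three consecutive pieces}
Call an interior piece \emph{bad} if its left and right legs are both short. Call a piece \emph{Euclidean} if it satisfies B(iii) or B(iv).

\begin{prop}\label{three}
Let $u,v,w$ be consecutive, with $u$ right-active, $v$ and $w$ left-active, and $v$ not bad. Then $u$ is Klein and $v$ is a cable space of order $2$ with trivial left leg. The fibre $h_w$ is dual to $h_v$, to $2h_u$ and to $L_u$. If $w$ is interior and not bad, then $w+1$ is not left-active.
\end{prop}
\begin{proof}
By Proposition \ref{two}, $K=\langle h_v,m\rangle$, where $m=ph_u$ and $p=p_v$. Put $c=W(h_v)\ne0$ and $d=W(m)$.

We first show that $|c|=1$ implies $|d|\le2$. On the coset used in Proposition \ref{pair}, $\chi(h_v)$ runs over a symmetric coset of order $|d|$. If $|d|\ge3$, this coset meets $[\frac16,\frac13]$ or equals $\{\pm\frac18,\pm\frac38\}$. The latter requires $\ep_u\ne\ep_w$, so that one side has kind II. At most one side has kind $(3,3)$, so Lemma \ref{arc} gives an irreducible representation in both cases.

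\textbf{Case i) The left leg of $v$ is zero.} Then $\ell_u=\pm N_uh_v$ with $N_u\ge3$ odd, so $u$ is heavy. But $a_w=N_u|c|$ forces type E3, so $w$ is heavy too.

\textbf{Case ii) $v$ is Euclidean.} Then $v$ is also right-active, so $|c|=1$ and $|d|\le2$.

For orders $3,3,3$, both $u$ and $w$ are light, since their complements are heavy. We have $L_u=m\pm N'_uh_v$, where $N'_u$ is $N_u$ or $3N_u$ according as the left leg has order $3$ or $1$. Hence $a_w=|d\pm N_u'|\in\{0,1,4\}$, and symmetrically for $a_u$. Lightness gives $o_u=o_w=1$ and $N_u,N_w\in\{2,4\}$. If $N_u=2$, then $a_u=0$, so $N_w=2$ and both are full. Therefore $N_u=N_w=4$ and $d=0$. The character with $h_u,h_w\mapsto\frac12$ and $h_v\mapsto\frac14$ now gives an irreducible representation.

For orders $2,4,4$, suppose that the left leg is non-trivial. Then $N_u$ is odd and $a_w\ge N_u-4$, so $N_u\le7$ and $u$ is heavy. Suppose it is trivial. Then $p=4$ and $a_w\ge4D_u-2$, so $u$ is Klein. The character $h_u\mapsto\frac12$, $h_v\mapsto0$ shows that
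\begin{equation}\label{kh}
\text{if $u$ is Klein and $p$ is even, then the pieces $\le v$ form a heavy branch.}
\end{equation}
The same holds on the right. As $v$ is not bad, we get two disjoint heavy branches.

\textbf{Case iii) $v$ is a cable space with trivial left leg.} This is the only case left. Write $D=D_u$. Then $L_u=f(m\pm pDh_v)$, where $f=2$ if $u$ is even and $p$ is odd, and $f=1$ otherwise. Thus
\[
a_w=f|\sigma|,\qquad\sigma=d\pm pDc,\qquad\gcd(d,p)=\gcd(c,p).
\]
Lemma \ref{par} gives $d\ne0$. Write the vectors of Proposition \ref{pair} as $jh_v+im$.

In (P1$_u$), $|d|\le\nu_u|c|$, so $|\sigma|\ge pD-\nu_u\ge5$. In (P2) the congruences force $i\ne0$, so $|d|\le\nu_u|c|+2$. In (P3) and (P4) one vector has $i\ne0$, so $|d|\le4|c|+2$, while $D=4$. In these three cases $|c|\ge2$ would give $|\sigma|\ge6$, so $|c|=1$. In (P1$_w$), $|d|\le2$. We conclude that $|d|\le2$ and $pD|c|\le6$.

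Suppose $D\ge2$, so that $|c|=1$. If $p=2$, then $\sigma$ is odd, so $|\sigma|=3$ and $D=2$. Then $w$ is heavy and $u$ is light, so $L_w$ is an odd multiple of $h_u$. No such class lies in $K$. If $p=3$, then $D=2$, $|d|=2$ and $f=1$. So $u$ is full with $a_u=0$, and $\la_w=\pm m$ contradicts Lemma \ref{zero}.

Hence $u$ is Klein and (P1$_w$) holds. If $p$ is odd, then $L_u\in2\La_w$, so $|\sigma|=1$, $p=3$ and $|d|=2$. Here $\ka=\pm3h_u$, so $\ep_w=\frac12$ and $w$ has kind I. Then $\ell_w\equiv h_w\equiv m$, so $a_u$ is even. By \eqref{aD} it is $0$, and we contradict Lemma \ref{zero} again.

So $p$ is even. By \eqref{kh}, $w$ is light. As $L_u$ is primitive, $|\sigma|\in\{0,1,4\}$. If $c$ is even, then $p=|c|=|d|=2$ and $|\sigma|\in\{2,6\}$. So $c$, $d$ and $\sigma$ are odd, and $p=2$, $|c|=|d|=|\sigma|=1$.

We call the pair $u,v$ a cap; Lemma \ref{long} will show that $u=\D(2,2)$. Any character with $\chi(m)=0$ extends over $v$ with $h_u\mapsto\frac12$. Since $u$ is full, bending if necessary, the cap behaves as a full right-active piece of kind II with fibre $m$. It is heavy and odd, and $N=D=4$. Fullness forces $1\le a\le2$. Lemma \ref{par}, Proposition \ref{pair} and the argument above therefore apply with the cap in place of $u$. If $w+1$ were left-active, that argument would give $D=1$.
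\end{proof}

\section{Pieces with two short legs}
\begin{prop}\label{bad}
No piece is bad.
\end{prop}
\begin{proof}
For a bad piece $z$, let $u<z$ and $w>z$ be the nearest right-active and left-active pieces. Choose $z$ with $w-u$ minimal. Then all bad pieces between $u$ and $w$ determine the same $u$ and $w$, so they are consecutive.

The pieces strictly between $u$ and the first bad piece are left-active and have short left legs. By Propositions \ref{two} and \ref{three} there are at most two of them. The last one has fibre dual to that of $u$, or of the cap starting at $u$. Their left legs are trivial, because a zero leg $N_uh_{u+1}$ with $N_u\ge3$ would give $u+2$ a big left leg. The same holds on the right. After a reflection, we may assume that the right leg of $z$ is trivial, and that its left leg is zero if any of these bad pieces has a zero leg.

Put $p=p_z$ and $Z(\alpha)=h_z\cdot\alpha$, so that $Z(K)\subset p\Z$. Let $x_u$ and $\sigma_w$ be the values of $Z$ and $W$ on $\ell_u/e_u$. Define $x_w$ and $\sigma_u$ symmetrically.

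Suppose that the left leg of $z$ is trivial. It equals $k'\ell_u=o'b\la_u$ for integers $k'$, $b$ and $o'\le2$, where $b\la_u$ is dual to $h_z$. Thus $|x_u|=o'/(k'e_u)\le1$. Since $L_u\in K$, we have $k_ue_u|x_u|\ge p$. By \eqref{aD},
\[
0<|x_u|\le1,\qquad|\sigma_w|\le D_w|x_u|/2 .
\]
The same bounds hold on the right. If the left leg is zero, then $x_u=0$ and $|\sigma_w|\le D_w$.

As $k_we_w\ge2$, Lemma \ref{par} lets us write $Z=\xi U+\eta W$. With suitable signs,
\begin{equation}\label{sys}
\xi D_u+\eta\sigma_w=x_u,\qquad\xi\sigma_u+\eta D_w=x_w .
\end{equation}
Solving gives $0<|\eta|\le2/D_w$ and $|\xi|\le2/D_u$. Moreover $\xi\ne0$ if the left leg is trivial.

We claim that $|\eta|<\frac12$ when $w$ is $(2,4)$. Equality would force $|x_w|=1$, $p=2$ and $a_w=4$, and also $k_ue_u=1$ in the zero case. Since $|x_w|=1$, a piece between $z$ and $w$ would have a zero right leg. It would then be bad, which puts us in the zero case, and its trivial left leg would give $k_ue_u\ge2$. So $w=z+1$. But $L_u\equiv h_w\equiv\ell_w$, while $Z(L_u)$ is even and $Z(\ell_w)$ is odd. This proves the claim.

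Now apply Proposition \ref{pair}. In (P1$_w$) and (P4), some vector of $K$ has $0<|Z|<2$, which is impossible. In (P3), both $2\xi\pm4\eta$ and $4\xi\mp2\eta$ lie in $p\Z$. As $|\xi|,|\eta|\le\frac12$, this forces $\{|\xi|,|\eta|\}=\{\frac15,\frac25\}$. However, \eqref{sys} gives $4|\eta|\le1+2|\xi|$. It also gives $4|\xi|\le1+2|\eta|$ in the trivial case and $|\xi|\le|\eta|$ in the zero case.

So (P1$_u$) or (P2) holds. In both $|Z(\ka)|<2$, so $\ka$ is parallel to $h_z$.

\textbf{Case i) The left leg is trivial.} Then (P2) holds, since $\xi\neq0$. The pieces between $u$ and $z$ are cable spaces with trivial left leg. Crossing one of them to the left and multiplying by its order takes a class dual to the rational longitude to another such class. So a multiple of $h_z$ lies in $\La_u$ and is dual to $\la_u$. This rules out $\ka\equiv\ell_u\not\equiv0$. The same holds at $w$, which contradicts (P2).

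\textbf{Case ii) The left leg is zero.} Then $\ka=\pm j\la_u$ with $j\Delta(\la_u,h_u)=\nu_u$. Since $D_u\ge3$, we get $o_u\ge3$. So the left leg of $u+1$ is zero and that of $u+2$ is big. Hence $z=u+1$ is the only bad piece between $u$ and $w$, and $w$ is light.

In (P2), $a_w=2k_uo_u/j$. This forces $o_u=4$ and $j=2$, so $D_u=2$, which is false. In (P1$_u$), $h_w$ is parallel to $h_z$, so $v=z+1$ is not $w$. By the second paragraph, the right branch at $z$ has rational longitude $m\pm p_vDh_v$. Here $D\ge1$, and $m$ is primitive and parallel to $h_w$. So $m=\pm h_z$, and this longitude is at distance $p_v^2D>1$ from $h_z$. Thus the right leg of $z$ is not trivial.
\end{proof}

\begin{cor}\label{blocks}
No interior piece is Euclidean. The path splits into pairs of partners, each a piece or a cap. In each pair the left partner is right-active, the right partner is left-active, and their fibres are dual.
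\end{cor}
\begin{proof}
By Proposition \ref{bad} and Condition B, an interior piece is active in at least one direction. It is active in both exactly when it is Euclidean. Let $v$ be such a piece, and let $u<v$ be the nearest right-active piece. Proposition \ref{three} shows that $v+1$ is not left-active. Symmetrically, $v-1$ is not right-active. So $v=u+2$ and its left leg is trivial. By symmetry $v$ is bad, a contradiction.

Label each piece R or L by its active direction. By Proposition \ref{three}, the resulting word is a concatenation of RL, RLL, RRL and RRLL. The last one would have a torus with two Klein sides, against Condition C.
\end{proof}

\section{The tori between two pairs of partners}
Let $(u,v)$ and $(v',w)$ be consecutive pairs. We take $v$ and $v'$ to be the two pieces along the torus between the pairs. The symbol $u$ stands for $v-1$ if this piece is right-active, and for the cap ending at $v-1$ otherwise. We treat $w$ likewise. The left leg of $v$ and the right leg of $v'$ are short.

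Let $\La$ be the lattice of the torus. Write $h,p$ and $h',p'$ for the data of $v$ and $v'$. Put $m=ph_u$, $m'=p'h_w$ and
\[
M=m\cdot m',\qquad y=h\cdot m',\qquad y'=m\cdot h',\qquad t=h\cdot h'\ne0 .
\]
Let $\ell,\ell'\in\La$ be the legs defined by the left and right sides. If the left leg of $v$ is trivial, then $\ell=f\la$ with $\la=m\pm pD_uh$ and $f$ as in Section 7. If it is zero, then $\ell=N_uh$ with $N_u\ge3$ odd, and $u$ is heavy. Define $f'$ and $\la'$ symmetrically.

Put $g'=\gcd(p',\ell\cdot h')$ and $g=\gcd(p,\ell'\cdot h)$. Then $L_u=(p'/g')\ell$, so
\begin{equation}\label{ag}
a_wg'=|\ell\cdot m'|,\qquad a_ug=|\ell'\cdot m| .
\end{equation}
If $v'$ is a cable space, then $g'=\gcd(p',\ell\cdot m')$ too. We record three remarks, each with a mirror image.
\begin{itemize}
\item[(R1)] If $w$ is heavy, then $g'\le2$.
\item[(R2)] Suppose that $v'$ has a trivial right leg and that $w$ is a piece with non-trivial outer leg. Then $p'$ and $\ell\cdot h'$ are odd.
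\item[(R3)] If $v'$ has a trivial right leg, then $2a_w\le D_w$, or $a_wg'\le4$, or $w$ has type E4.
\end{itemize}
The first is Condition C. For the second, $L_u=\pm N'h_w\pm a_wh'$ with $N'=\operatorname{lcm}(p',\ell\cdot h')$, and each of the four types makes $N'$ odd. For the third, suppose $2a_w>D_w$ and $a_w\le3$. Then $w$ is heavy or Klein. If it is heavy, use (R1) and (R2). If it is Klein, then $L_u\not\equiv h_w\equiv\omega_w$, so Condition C gives $g'\le2$.

\begin{prop}\label{four}
The torus is standard or, up to reflection, $m'$ is parallel to $h$ and $v$, $v'$, $|y'|$ are as in Table \ref{tab}. The outer leg of $w$ has type E3 in rows 1, 5, 6, and type E4 in rows 2, 3. In row 4 it is zero and $N_w=2$.
\end{prop}
\begin{proof}
The two short legs are not both zero, by Condition C. In the first two cases both are trivial. We then put $G=\la\cdot m'=M\pm pD_uy$ and $G'=m\cdot\la'=M\pm p'D_wy'$.

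\textbf{Case i) $yy'\ne0$.} Lemma \ref{par} gives $M\ne0$. The group $\La/\langle m,m'\rangle$ is cyclic, which excludes (P4). Let $n$ be the order of $h$ in it, and let $d=\gcd(p,M)$. Then $|M|=nd$ and $d\mid y$, so
\begin{equation}\label{ineq}
d(pD_u-n)\le|G|\le a_wg',\qquad p'D_w\le a_ug+nd .
\end{equation}

Assume (P1$_u$), so that $n\le\nu_u$ and $a_wg'\ge5$. If $2a_w\le D_w$, then \eqref{ineq} gives $pD_u\le3n$, which is false. So $w$ has type E4 by (R3). Then $4\mid G$ and $d(pD_u-2n)\le a_ug$. We apply (R3) to $u$.
\begin{itemize}
\item If $2a_u\le D_u$, then $D_u=4$, $p=n=2$ and $d=1$. This contradicts $d=\gcd(p,M)$.
\item If $u$ has type E4, then $4\mid M$. But $d$ is odd and $n\le2$.
\item Otherwise $u$ has kind $(3,3)$ and $a_ug\le4$. Then $p=2$ and $n=d=1$, so $G$ is odd.
\end{itemize}
The case (P1$_w$) is symmetric.

Assume (P2), with $\ka=\nu_uh+im=\pm2h'+i'm'$. The congruence $\ka\equiv\ell_u$ says that $ip$ is odd. Hence $\la\equiv\ka\equiv m'$ in $\La$. If $p'$ is odd, then $a_w$ is even and $L_u\not\equiv0$. So $w$ has kind I and $\ka\equiv0$, which is absurd. Thus $p'$ is even, $m'\equiv h'\equiv\la'$, and $a_w\le2$.
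\begin{itemize}
\item Let $u$ have kind I. Then $m\equiv\la$, so $y$ is odd, $y'$ is even and $a_u\in\{0,4\}$. Thus $4$ divides $G'$ and $M$. Now $2y+iM=\pm2p'$ makes $y$ even.
\item Let $u$ have kind $(3,3)$. Then $g=1$ and $|G'|\le3$. We have $|M|\le|y|+2p'$ and $3p|y|\le|M|+2p'$, so $|y|\le p'/2$. Hence $4p'-3\le|M|\le5p'/2$. This forces $p'=2$ and equality throughout, so $p=|G'|=3$. But then $g=3$.
\end{itemize}

Assume (P3). Then $h$ and $h'$ have order $5$ or $10$. A non-trivial outer leg at $w$ would make $p'$ odd and $4\mid M$, so that $4$ divides the order of $h'$. Thus $a_u,a_w\in\{1,2\}$. Say $p\ge p'$. If $M$ is odd, then $a_w=1$ and \eqref{ineq} gives $4p-5\le p$, which is false. If $M$ is even, so are $G$ and $G'$. Since $\ell$ and $\ell'$ are primitive, $p$ and $p'$ are then even. Now \eqref{ineq} gives $p=p'=d=2$. From $|G|,|G'|\le4$ we get $|M|=20$ and $|y|=|y'|=2$. This violates the identity $|Mt|=|yy'\pm pp'|$.

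\textbf{Case ii) $yy'=0$.} If both vanish, the torus is standard. So assume $y=0\neq y'$. Then $m'=\pm h$, $|M|=p$, $|t|=p'$ and
\begin{equation}\label{rel}
p'm=\pm ph'\pm y'h .
\end{equation}
Let $d=\gcd(p,p')=\gcd(p,y')$ and $a=p/d$. By \eqref{ag}, for $z=\pm y'/d\ne0$,
\[
1\le a\le a_w,\qquad f'|a+p'D_wz|\le a_ua .
\]
If $a_u\ge3$, then $p$ and $f'p'D_w$ are odd by (R2), so $p'D_w\ge9$.

Let $a_w\le2$ and $a=1$. Then $p'D_w\le5$, so $a_u\le2$, $D_w=1$ and $p'\le3$. If $p'=3$, then $f'=2$. If $p'=2$, then $p=2$ and $z$ is even, because $m\equiv h\equiv h'$. Both violate the inequality.

Let $a_w=a=2$. Then $p$ is even and $f'|2+p'D_wz|\le4$. Type E2 has $f'=D_w=2$ and $p'\ge3$, so it is excluded. Thus the outer leg is trivial, $p'=2$ and $N_w=3$. The branch $w$ is then heavy, with $\omega\equiv h_w+h'$. Its complement is even, with $\omega\equiv h'$. This contradicts Condition C.

Let $a_w\ge3$. Then $p'$ is odd, $f=f'=1$, $a=a_w=D_w$ and $a_u=|1+p'z|$. For E3, (R1) gives $d=1$. So $p=3$, $p'=5$ and $z=-1$, which is row 1. For E4, $p=4d$ is even, so $a_u\le2$. Then $p'=3$ and $z=-1$, which gives rows 2 and 3.

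\textbf{Case iii) The left leg of $v$ is zero.} Put $N=N_u$ and define $G'$ as before. The branch $w$ is light. Moreover $1\le a_u\le3$, with $a_u=3$ only if $N=3$, and $f'|G'|=a_ug\le6$. Put $A=|\la'\cdot h|=|y\pm p'D_wt|$. If $A\ge3$, Condition B(ii) gives $p=2$.

Suppose $y=0$. Then $a_w=0$, so $p'$ is odd and $N_w$ is even. Also $f'A=p'^2N_w$, so $p=g=2$. Here $y'\ne0$, because $|t|=p'>2$. Thus $|2f'\pm p'N_wy'|\le6$. This gives $N_w=2$, $|y'|=1$ and $p'\in\{3,5\}$, which is row 4.

Suppose $y\ne0$. Then $a_w=N|y|/g'\in\{1,2,4\}$, so $N\mid p'$ and $|y|\le4p'/3$. If $w$ were even of kind I, Condition C would force $a_w=0$. Hence $D_w\ge4$, $A\ge8$ and $p=2$.

Assume also $y'\ne0$. The identity $2p'=|G't\pm y'A|$ gives
\[
p'D_w|t|-|y|\le|y'|A\le2p'+|G'||t| .
\]
Hence $|t|=1$. So $y$ is prime to $p'$, $g'=N$ and $|y|=a_w$. The value $a_w=2$ would need $p'$ even, which is impossible. If $a_w=1$, then $p'=3$, $D_w=4$ and $|G'|\ge5$. But $A$ is odd, so $|G'|=a_u\le3$. If $a_w=4$, then $p'=N=3$, $A=8$ and $|y'|=1$. Up to signs, $m'=3h-4h'$ and $m=2h'+h$. The character $h\mapsto-\frac3{10}$, $h'\mapsto\frac3{20}$ has $m\mapsto0$ and $m'\mapsto\frac12$. By Lemma \ref{arc} it gives an irreducible representation.

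Therefore $y'=0$. So $|t|\le2$, $m=\pm(2/t)h'$ and $|G'|=2p'/|t|$. Since $N\mid p'$, we get $a_u=N=3$, and $(|t|,p')$ is $(2,3)$, $(1,3)$ or $(2,6)$. Also $a_w=3|y|/p'$. If $p'=3$, then $L_u\not\equiv0$, so $|y|\in\{1,4\}$. If $p'=6$, then $a_w\le2$. Since $m'=\pm3h\pm(y/2)h'$ is primitive and $h\equiv h'$, we get $|y|=4$. After a reflection these are rows 5 and 6.
\end{proof}

Call the non-short branch leg of an interior piece its \emph{long} leg. Let $\delta$ be the distance from the rational longitude of that branch to the fibre of the piece.

\begin{lemma}\label{long}
Condition A holds. Moreover, for an interior piece:
\begin{enumerate}
\item if its short leg is zero, that branch is heavy, all cone orders are $2$, and $\delta\ge8$;
\item otherwise it is a cable space of order $p$, and $\delta>p$ unless the long branch is heavy and $(p,\delta)$ is $(3,3)$, $(5,5)$, $(3,2)$, $(6,2)$ or $(3,1)$;
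\item in case (2), $p=2$ implies $\delta\notin\{3,6\}$, and $(p,\delta)=(3,1)$ implies that the partner has $o=1$ and that $D=4$ or $D\ge15$.
\end{enumerate}
\end{lemma}
\begin{proof}
At a standard torus $\delta$ is a positive multiple of $p^2$. In rows 1--3 we have $\delta=p'^2D_w$ at $v$ and $\delta\ge pp'-|y'|$ at $v'$. In Case iii) we have $\delta=A$ at $v$ and $\delta=|t|$ at $v'$. There $|t|=1$ forces $f'=1$ and $g=2$, so $D_w$ is odd or $|y|=D_w=4$. For the cable space of a cap, $\delta=|2N\pm a|/o$. Here $a\le2$, and $N,o$ belong to the partner, which is light and not full. So $\delta\ge7$. This proves (1)--(3), and shows that long legs are big.

Hence active branches with $N=2$ are end pieces. So are those with outer leg of type E3 or E4, by Corollary \ref{blocks}. In row 4, suppose that $u$ is interior. Since $\ell_u=Nh$, formula \eqref{ell} gives $\delta=p_u$. So $u$ is the cable space of another row 4 and $v$ is an end, which is false. Thus $u$ is an end. It is not full, since $w$ is, so $u=\D(N,N)$. Finally, caps and ends with three or more singular fibres are full, so at most one end is of this sort.
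\end{proof}

\section{The main theorem}
\begin{lemma}\label{slope}
Suppose that $Y$ is a path. Let $T$ be one of its tori, or a vertical torus with at least two legs of a piece on each side. Let $B_1,B_2$ be its sides and $\gamma$ a slope that is a fibre on neither side. Then for some $i$ we have $\gamma\ne\la_{B_i}$, and either $\Delta(\gamma,\la_{B_i})\ge2$ or $B_i$ is heavy.
\end{lemma}
\begin{proof}
Suppose not. Then $\delta_i=\Delta(\gamma,\la_{B_i})\le1$, and $\delta_i=0$ if $B_i$ is heavy. Write $\gamma(\alpha)=|\gamma\cdot\alpha|$. A zero leg is an odd multiple $Nh$ with $N\ge3$, so its branch is heavy. If a piece meeting $T$ had a zero leg, one side would be heavy with a fibre as rational longitude. So there is no such leg.

\textbf{Case i) $T$ is vertical.} It lies in an end $u=\D(3,3,3)$ or $\D(2,4,4)$ with trivial outer leg. Its partner $w$ is odd. Let $N_i=\Delta(\la_{B_i},h_u)$, and let $E=|\sum b/a|$, summed over the four legs. Then $\Delta(\la_{B_1},\la_{B_2})=N_1N_2E$, so
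\begin{equation}\label{vert}
\tfrac43\le N_w-a_w/N_u\le E\le\delta_1/N_1+\delta_2/N_2 .
\end{equation}
A light side has $N_i\ge3$, so this is impossible.

\textbf{Case ii) $T$ is between partners $u,w$, or inside a cap.} Both sides have $o\le2$, since $o\ge3$ would mean two heavy sides. Up to signs, $\la_u=\beta_uh_u+D_uh_w$ and $\la_w=\beta_wh_w+D_wh_u$. Here $\beta=1$ if the leg is trivial, and $\beta$ is its order otherwise.

If $u$ is heavy, then $\gamma=\la_u$, so $|D_uD_w\pm\beta_u\beta_w|=1$. Type E4 at $w$ makes this number even, so $\beta_u=1$. If $\beta_w=1$, then $D_u=2$ and $D_w=1$, and both sides are even. If $\beta_w\ge2$, then $D_w\ge4$ and the number is at least $4$.

If both are light, one of them, say $u$, has $\beta_u=1$ and $D_u\ge4$. Then $\gamma(h_u)\ge3\gamma(h_w)$, so $\gamma(\la_w)\ge3D_w-\beta_w\ge2$.

\textbf{Case iii) $T$ is as in Section 9.} If it is standard, then $\la=h'\pm pD_uh$ and $\la'=h\pm pD_wh'$. Both have distance at most $1$ from $\gamma$, so $pD_u=pD_w=2$ and both $u$ and $w$ are full. In rows 1--3, $\gamma(\la')\le1$ gives $\gamma(h)\ge11\gamma(h')$. Then \eqref{rel} gives $\gamma(m)<2\gamma(h)$, so $\gamma(\la)>2$.
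\end{proof}

\begin{prop}\label{path}
The tree of $Y$ is a path.
\end{prop}
\begin{proof}
We use induction on the number of pieces. Suppose that at least three branches are attached to a piece $z$. For each of them put $\delta=\Delta(\la,h_z)$. At most one is heavy.

We will keep two of the branches, including the zero leg if there is one, and pinch the others. A pinched branch becomes a fibre of order $\delta$. The result is an $SU(2)$-abelian rational homology sphere with fewer pieces, hence a path. If $z$ then has a singular fibre, Lemma \ref{long} applies to it. If not, $z$ becomes $T\times I$, and Lemma \ref{slope} applies with $\gamma=h_z$.

Suppose that $B_0$ gives a zero leg. Among the other light branches, let $B_1$ have minimal $\delta$. Keep $B_0$ and $B_1$. If $z$ has a singular fibre afterwards, then $B_0$ is heavy and $\delta_1\ge8$. But a pinched branch is then light with $\delta\le2$, against minimality. So $z$ has none, and Lemma \ref{slope} gives $\delta_1\ge2$. A third branch $B_2$ has $\delta_2=1$, so it is heavy. Keeping $B_0$ and $B_2$ shows that $B_0$ is heavy too, a contradiction.

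Suppose that there is no zero leg. Let $B_1,B_2$ be the light branches with the smallest values $\delta_1\le\delta_2$, and let $B_3$ be another branch. Keeping $B_1$ and $B_2$ shows that $\delta_2\ge2$ and $\delta_3<\delta_2$. It also shows that $(\delta_2,\delta_3)$ is neither $(3,2)$ nor $(6,2)$.

Now keep $B_1$ and $B_3$. This gives $(\delta_2,\delta_3)=(3,1)$, and $z$ has no singular fibre and no other branch with $\delta\ge2$. It also shows that $B_1$ is active, with root $u$, and that $\ell_{B_1}=h_u\pm Dh_z$ with $D=4$ or $D\ge15$.

Keep $B_1$ and $B_2$ once more, so that $z$ disappears. If their fibres agree, they merge along $\D(2,4,4)$ with $N_1=N_2=4$, and \eqref{vert} fails. Otherwise, since $B_2$ is light, its root is the partner of $u$. Its fibre is $h_z+jh_u$ with $j\ne0$, so its outer leg has order $|1\pm jD|$. This order is $3$ or at least $5$, which a light active branch does not allow.
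\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The conditions are necessary by Lemma \ref{C}, Propositions \ref{B} and \ref{path}, and Lemma \ref{long}.

Conversely, assume them and let $\rho$ be irreducible. If $\rho$ is abelian on each piece of a branch, we can conjugate beyond its central tori to make it abelian on the whole branch. Let $S$ be the set of $i$ such that $\rho$ is non-abelian on some piece of $M_i$. We will use two facts. A non-abelian piece has central fibre. A piece with three legs is abelian if one of its boundary tori is central.

The cable space of a cap is abelian. Indeed, if its fibre is central, then so is the inner torus: either $\D(2,2)$ has central fibre, or it is abelian and its leg is trivial. So $h_i$ is central for all $i\in S$.

A starred piece is abelian too. If its fibre is central, its partner is abelian. The odd zero leg then sends that fibre to $1$, so the generators of the singular fibres are central.

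By Lemma \ref{C} and Proposition \ref{B}, $S$ has at least two elements. If $k=1$, the torus is then central and the end with two singular fibres is abelian, a contradiction. So $k\ge2$.

We claim that if $j\ge2$, $M_{2j-1}$ is not starred and $h_{2j-1}$ is central, then $h_{2j}$ is central. We argue by downward induction on $j$. We may assume $2j\notin S$. If all the pieces after $M_{2j-1}$ are abelian, the claim holds because the leg is trivial. This covers $j=k$. Let $j<k$. If the next torus is standard, then $h_{2j+1}=\pm m_{2j}$ is central. By induction so is $h_{2j+2}$, and hence so is $h_{2j}=\pm m_{2j+1}$. If it is exceptional, then $M_{2k-1}$ is abelian, so we may assume $2k\in S$. Then $m_{2k-1}$ is central, and trivial when $p_{2k-1}=2$. So $h_{2j}$ is central.

The claim and its mirror image show that every interior $M_i$ is abelian. Hence $S=\{1,2k\}$. Centrality passes from $h_1$ to $h_3,\dots,h_{2k-3}$. It also reaches $h_{2k-1}$, unless $M_{2k}$ is the end of an exceptional torus.

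Consider an end that is not the end of an exceptional torus. Its boundary is central, so it is a cap or has at least three singular fibres. This excludes row 4. Its outer leg is not zero: in the notation of Section 9, with this end on the left, Condition A gives $\la'\cdot m\ne0$. By Condition B, this end is heavy.

The piece $\D(3,3)$ is heavy too. By Condition C we may therefore assume that $M_{2k}=\D(2,4)$ is as in row 2 or 3. On that torus $m\mapsto0$, because $p$ is even and $h_{2k-3}$ is central. Also $h=\pm3h_{2k}\mapsto\frac12$. By \eqref{rel}, $4h'\mapsto\frac12$. So $h'$ has angle $\frac18$ or $\frac38$, and $M_{2k}$ is abelian by Fact \ref{tri}. This contradiction completes the proof.
\end{proof}

\section{Applications}
A standard torus between cable spaces of order $p$ has a character of order $p$ that kills $h$ and $h'$. It extends to a character of $Y$ supported on these two cable spaces.

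\begin{proof}[Proof of Corollary \ref{many}]
Let $M_1$ be the exterior of a non-trivial torus knot, with meridian $h_2$. Let $M_2,\dots,M_{2k-1}$ be cable spaces of order $2$, with dual fibres between partners. Glue them so that $m_{2j}=\pm h_{2j+1}$ and $m_{2j+1}=\pm h_{2j}$. This is possible because both $(m_{2j},h_{2j})$ and $(h_{2j+1},m_{2j+1})$ are pairs of slopes at distance $2$. Let $M_{2k}$ be a torus knot exterior with meridian $h_{2k-1}$, or a cap whose fibre and rational longitude are both dual to $h_{2k-1}$.

Write $\ell_{M_1}=h_1\pm Nh_2$. By induction, the branch ending at $M_{2j-1}$ has $\ell=h_{2j-1}\pm4^{j-1}Nh_{2j}$. The same holds from the right. So Conditions A and B hold and $H_1(Y)$ is finite.

Every left branch is odd. By the formula for $\ell$, a character of it that vanishes on its boundary vanishes on all the fibres and on $M_1$. It is therefore central. So every left branch is light, and Condition C holds.

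There are $2k-1$ JSJ tori, or $2k$ with the cap. The characters above show that $H_1(Y;\Z/2)$ has dimension at least $k-1$, which bounds the Heegaard genus from below.
\end{proof}

\section{L-spaces}
A graph manifold rational homology sphere whose fundamental group is not left-orderable is an L-space \cite{BC,HRRW}.

\begin{proof}[Proof of Theorem \ref{odd}]
With one piece, $Y$ is $S^3$ or a lens space by \cite[Theorem 1.2]{SZ}. Otherwise Theorem \ref{main} applies. For a torus with sides $B$ and $B'$, both $|\operatorname{Tors}H_1(B)|$ and $\Delta(\ell_B,\ell_{B'})$ divide $|H_1(Y)|$, so they are odd. This excludes caps, even branches, and ends as in B(ii)--(iv). So all the tori $M_{2j}\cap M_{2j+1}$ are standard of odd order. Two of them would give disjoint heavy branches. Hence $k\le2$.

Suppose that $\pi_1(Y)$ has a left order, and write $|g|=\max(g,g^{-1})$. We have $\ell_{M_1}=h_1\pm Nh_2$. So $h_2=x_1x_2$, where $x_i^{r_i}=h_1^{q_i}$ and $q_1/r_1+q_2/r_2=\pm1/N$. We may arrange $-1<q_2/r_2<0<q_1/r_1<1$. Reversing the order if necessary, let $h_1>1$. Then $x_1$ and $x_2h_1$ are positive, while $x_1h_1^{-1}$ and $x_2$ are negative. Hence $|h_2|<|h_1|$. If $k=1$, the symmetric inequality is a contradiction.

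Let $k=2$, and orient $h_1$ and $h_2$ to be positive. Let $p$ be the order of $M_2$, and let $x$ generate its singular fibre, with $x^p=h_2^q$ and $0<q<p$. Then $m_2=c^ph_2^{-q}$, where $c$ is $h_1x$ or $xh_1$. Since $h_1h_2^{-1}$ and $x$ are positive, $c>h_2$. Thus $|h_3|=m_2>h_2^{p-q}\ge h_2$. By symmetry $|h_2|>|h_3|$, a contradiction.
\end{proof}

\end{document}
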